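\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=25mm,right=25mm,top=38mm,bottom=34mm]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\spa}{\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\MHS}{\mathbf{MHS}}
\newcommand{\MHM}{\mathbf{MHM}}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
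\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}

\title[Cocycles and variations]{On cocycles and variations of mixed Hodge structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D'Addezio and Esnault which characterises the local systems that embed into an admissible variation of mixed Hodge structure. We parametrise extensions by cocycles rather than by cohomology classes. This removes universal extensions, ind-categories, spectral sequences, and Beilinson's vanishing theorem from the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note we simplify the proof of a theorem of D'Addezio and Esnault, \cite[Thm.~1.1]{DE}. An extension of two local systems which underlie variations of Hodge structure need not underlie a variation of mixed Hodge structure. Their theorem says that it can always be enlarged to a local system which does. The earlier proofs rely on universal families of extensions, in which each extension class occurs exactly once. We observe that a family with repetitions serves equally well, and that there is no obstruction to constructing one in the Hodge category.

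\spa Let us state the result. Fix a smooth connected complex variety $p:X\to\Spec\C$. We denote by $\LS(X)$ the category of $\Q$-local systems of finite rank on $X$, by $\M(X)$ that of admissible graded-polarisable variations of mixed $\Q$-Hodge structure, and by $\Psi:\M(X)\to\LS(X)$ the forgetful functor.

\begin{thm}[D'Addezio--Esnault; Theorem \ref{main:t}]\label{i-main:t}
Given $\sV\in\LS(X)$, the three assertions below are equivalent.
\begin{itemize}
\item[1)] There is $\sM\in\M(X)$ such that $\sV$ is a subquotient of $\Psi(\sM)$.
\item[2)] Each irreducible subquotient of $\sV$ is a subquotient of $\Psi(\sN)$ for some polarisable variation of pure $\Q$-Hodge structure $\sN$.
\item[3)] There is $\sM\in\M(X)$ such that $\sV$ embeds into $\Psi(\sM)$.
\end{itemize}
\end{thm}

The whole difficulty is to prove 3) for an arbitrary extension of $\Psi(\sN)$ by $\Psi(\sM)$, with $\sM,\sN\in\M(X)$. In M.~Saito's theory, $p_*(\sN^\vee\otimes\sM)$ is a complex of mixed Hodge structures. Let $Z$ be the mixed Hodge structure formed by its $1$-cocycles. By adjunction, the inclusion of $Z$ into the complex gives an extension of variations
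\begin{equation}\label{i-ext:e}
0\to\sM\to\sE\to p^*Z\otimes\sN\to 0.
\end{equation}
Since every cohomology class is represented by a cocycle, every extension of $\Psi(\sN)$ by $\Psi(\sM)$ is a pull-back of $\Psi(\sE)$ (Proposition \ref{ext:p}). It is therefore a subobject of $\Psi(\sE\oplus\sN)$.

\spa We now compare this with the two proofs we know. In \cite{DE}, the sequence \eqref{i-ext:e} is constructed with the group $\Ext^1_{\LS(X)}(\Psi(\sN),\Psi(\sM))$ in the place of $Z$, so that it lifts the universal extension. That choice meets an obstruction in an $\Ext^2$ group of mixed Hodge structures. The authors locate it by means of a Grothendieck spectral sequence for the ind-categories of mixed Hodge modules and structures, together with the comparison results of \cite{Hub93}. They then kill it with Beilinson's vanishing theorem, \cite[\S1.10]{Bei86}. For $Z$ the obstruction never arises (see Remark \ref{univ:r}), and none of these tools is needed.

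The second proof is due to Jacobsen, \cite{Jac}, who states the theorem as the stability of 1) under extensions and also treats Nori motives. He deduces it from a criterion for Malcev completeness of homomorphisms of affine group schemes. The criterion is reduced to the pro-unipotent case, where regular representations are built as colimits of iterated universal extensions. Its hypotheses are then verified using mixed Hodge modules and Deligne's semi-simplicity theorem. Our proof involves no Tannaka groups.

\spa We keep two of the inputs of these proofs, namely Saito's formalism (Section \ref{saito:ss}) and Deligne's semi-simplicity theorem (Section \ref{deligne:ss}), and we add none. The elementary induction in Section \ref{var:s} is the one of \cite[Prop.~3.4 and Thm.~4.4]{DE}. What is new is the use of Lemma \ref{cocycle:l} in the place of the universal extension. That lemma was suggested by the principle that Betti classes become motivic after tensoring with a suitable constant object, which underlies Ayoub's treatment of sheaves of geometric origin (\cite[\S1.6]{Ayo}, see also \cite[\S1]{JT}). Earlier forerunners of Theorem \ref{i-main:t} are the works of Hain--Zucker on unipotent variations, \cite{HZ87}, and of Hain on relative Malcev completions, \cite{Hai98}. The results of \cite{DE} on isocrystals are independent of Theorem \ref{i-main:t}, and we do not discuss them.

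\section{Notation}

\subsection{}
We keep $p$, $X$, $\LS(X)$, $\M(X)$, and $\Psi$ as in the introduction, and we let $\MHS$ be the category of graded-polarisable mixed $\Q$-Hodge structures. The categories $\M(X)$ and $\LS(X)$ are rigid abelian $\otimes$-categories, and $\Psi$ is a faithful exact $\otimes$-functor. Admissibility is meant in the sense of \cite{Kas86}. As in \cite{DE}, polarisable pure variations are regarded as objects of $\M(X)$, so all variations have quasi-unipotent local monodromy at infinity. We do not assume that they admit a lattice.

\subsection{}\label{ext:n}
A sheaf on $X(\C)$ which is an extension of two local systems is a local system. Hence $\Ext^1_{\LS(X)}(\sB,\sA)$ is the group of morphisms $\sB\to\sA[1]$ in the derived category of sheaves, and pull-back of extensions corresponds to composition. Write $\underline{\Q}$ for the constant sheaf. We shall use the usual isomorphism
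\begin{equation}\label{ext:e}
H^1(X,\sB^\vee\otimes\sA)=\Ext^1_{\LS(X)}(\underline{\Q},\sB^\vee\otimes\sA)\iso\Ext^1_{\LS(X)}(\sB,\sA),
\end{equation}
which tensors an extension with $\sB$ and pushes it out along the evaluation $(\sB^\vee\otimes\sA)\otimes\sB\to\sA$.

For $Z\in\MHS$, the notation $z\in Z$ means that $z$ is any vector of the underlying $\Q$-vector space $\Psi(Z)$; it need not be a Hodge class. We also write $z$ for the corresponding morphisms $\Q\to\Psi(Z)$ and $\underline{\Q}\to p^*\Psi(Z)$.

\section{Extensions parametrised by cocycles}\label{cocycle:s}

\subsection{}\label{saito:ss}
We start by recalling what we need from Saito's theory. Let $\MHM(X)$ be the category of algebraic mixed Hodge modules on $X$. We still write $\Psi$ for the triangulated functor which sends an object of $\Db(\MHM(X))$ to its underlying complex of sheaves. Over a point, $\MHM(\Spec\C)=\MHS$ and $\Psi$ forgets the Hodge structures on the terms of a complex.
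\begin{itemize}
\item[(S1)] The category $\M(X)$ is equivalent, compatibly with $\Psi$, to the full subcategory of $\Db(\MHM(X))$ of those objects whose underlying complex is a local system placed in degree $0$. These are the smooth mixed Hodge modules shifted by $[-\dim X]$; see \cite[Thm.~3.27]{Sai90}.
\item[(S2)] There are triangulated functors $p^*:\Db(\MHS)\to\Db(\MHM(X))$ and $p_*:\Db(\MHM(X))\to\Db(\MHS)$, and an adjunction
$$\Hom(p^*A,B)=\Hom(A,p_*B).$$
The functor $\Psi$ carries them to the inverse image and the derived direct image of sheaves, with their usual adjunction; see \cite[Thm.~4.3 and \S4.4]{Sai90}, and also \cite[\S3.1]{Sai}.
\end{itemize}
We use (S1) to view $\M(X)$ inside $\Db(\MHM(X))$. For $Z\in\MHS$, the object $p^*Z$ lies in $\M(X)$, because $\Psi(p^*Z)$ is a constant sheaf.

\begin{lem}\label{cocycle:l}
For every $\sP\in\M(X)$ there are $Z\in\MHS$ and an exact sequence
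\begin{equation}\label{F:e}
0\to\sP\to\sF\to p^*Z\to 0
\end{equation}
in $\M(X)$ such that every extension of $\underline{\Q}$ by $\Psi(\sP)$ in $\LS(X)$ is the pull-back of $\Psi(\sF)$ along some $z\in Z$.
\end{lem}

\begin{proof}
Being an object of $\Db(\MHS)$, the direct image $K:=p_*\sP$ is a bounded complex of mixed Hodge structures. Set
$$Z:=\Ker(K^1\to K^2)\in\MHS.$$
The inclusion $Z\subseteq K^1$ is a morphism of complexes $\iota:Z\to K[1]$. Let $u:p^*Z\to\sP[1]$ be its adjoint, and complete it to a distinguished triangle
$$\sP\to\sF\to p^*Z\xrightarrow{u}\sP[1].$$
Applying $\Psi$, we see that $\Psi(\sF)$ is an extension of two local systems placed in degree $0$, with class $\Psi(u)$. By (S1), the object $\sF$ is in $\M(X)$. The sequence \eqref{F:e} is exact because it is so after applying $\Psi$.

The pull-back of $\Psi(\sF)$ along $z\in Z$ has class $\Psi(u)\circ z:\underline{\Q}\to\Psi(\sP)[1]$. By (S2), this morphism is adjoint to $\Psi(\iota)\circ z:\Q\to\Psi(K)[1]$. In other words, it is the class of the cocycle $z$ in $H^1(\Psi(K))=H^1(X,\Psi(\sP))$. Every element of this group is the class of a cocycle.
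\end{proof}

We pass from $\underline{\Q}$ to any variation by duality.

\begin{prop}\label{ext:p}
For all $\sM,\sN\in\M(X)$ there are $Z\in\MHS$ and an exact sequence
\begin{equation}\label{E:e}
0\to\sM\to\sE\to p^*Z\otimes\sN\to 0
\end{equation}
in $\M(X)$ such that every extension of $\Psi(\sN)$ by $\Psi(\sM)$ in $\LS(X)$ is the pull-back of $\Psi(\sE)$ along $z\otimes\id_{\Psi(\sN)}$ for some $z\in Z$. In particular, all these extensions embed into $\Psi(\sE\oplus\sN)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{cocycle:l} to $\sP:=\sN^\vee\otimes\sM$. We obtain \eqref{E:e} by tensoring \eqref{F:e} with $\sN$ and pushing out along the evaluation $\sP\otimes\sN\to\sM$. Both operations commute with $\Psi$ and with pull-back. Thus \eqref{ext:e} sends the pull-back of $\Psi(\sF)$ along $z$ to the pull-back of $\Psi(\sE)$ along $z\otimes\id$. As \eqref{ext:e} is surjective, the first assertion follows from the lemma. For the second one, the pull-back is a fibre product of $\Psi(\sE)$ and $\Psi(\sN)$, hence a subobject of their direct sum.
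\end{proof}

\section{Variations of mixed Hodge structure}\label{var:s}

\subsection{}\label{deligne:ss}
The remaining input is Deligne's semi-simplicity theorem: if $\sN$ is a polarisable variation of pure $\Q$-Hodge structure on $X$, then $\Psi(\sN)$ is a semi-simple local system. See \cite[\S4.2]{Del71}, and \cite[\S\S1.11--1.12]{Del87} for variations without a lattice.

\begin{thm}\label{main:t}
Given $\sV\in\LS(X)$, the three assertions below are equivalent.
\begin{itemize}
\item[1)] There is $\sM\in\M(X)$ such that $\sV$ is a subquotient of $\Psi(\sM)$.
\item[2)] Each irreducible subquotient of $\sV$ is a subquotient of $\Psi(\sN)$ for some polarisable variation of pure $\Q$-Hodge structure $\sN$.
\item[3)] There is $\sM\in\M(X)$ such that $\sV$ embeds into $\Psi(\sM)$.
\end{itemize}
\end{thm}

\begin{proof}
The implication $3)\Rightarrow 1)$ is trivial. By the Jordan--H\"older theorem, an irreducible subquotient of $\Psi(\sM)$ is a subquotient of some $\Psi(\mathrm{Gr}^W_n\sM)$, which gives $1)\Rightarrow 2)$.

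We prove $2)\Rightarrow 3)$ by induction on the rank, the case $\sV=0$ being trivial. If $\sV\neq 0$, choose an exact sequence
$$0\to\sA\to\sV\to\sB\to 0$$
with $\sB$ irreducible. Since $\sA$ satisfies 2), it embeds into $\Psi(\sM)$ for some $\sM\in\M(X)$. By 2) and Section \ref{deligne:ss}, there are $\sN\in\M(X)$ and $\sB'\in\LS(X)$ with $\sB\oplus\sB'\simeq\Psi(\sN)$. Then $\sV\oplus\sB'$ is an extension of $\Psi(\sN)$ by $\sA$. Its push-out along $\sA\hookrightarrow\Psi(\sM)$ is an extension $\sV'$ of $\Psi(\sN)$ by $\Psi(\sM)$. With $\sE$ as in Proposition \ref{ext:p}, we get
$$\sV\hookrightarrow\sV\oplus\sB'\hookrightarrow\sV'\hookrightarrow\Psi(\sE\oplus\sN),$$
which proves 3).
\end{proof}

We close with two remarks, which play no role in the proof.

\begin{rmk}\label{univ:r}
Let us see what universality costs. In the proof of Lemma \ref{cocycle:l}, write $H^i:=H^i(K)$. By (S2), replacing $Z$ with its quotient $H^1$ amounts to finding a morphism $H^1\to K[1]$ in $\Db(\MHS)$ which induces the identity of $H^1$. Such a morphism exists if and only if the last arrow of the triangle
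$$H^0\to\tau_{\leq 1}K\to H^1[-1]\to H^0[1]$$
is zero in $\Ext^2_{\MHS}(H^1,H^0)$. Beilinson's theorem says that this group vanishes. If one grants it, one recovers the additional fact, proved in \cite{DE}, that the universal extension itself underlies a variation.
\end{rmk}

\begin{rmk}\label{formal:r}
Section \ref{cocycle:s} uses nothing about $\MHS$ except that it is an abelian category with an exact functor to vector spaces. It therefore applies to any theory of coefficients which satisfies (S1) and (S2) and whose smooth objects form a rigid abelian $\otimes$-category, with a faithful exact $\otimes$-functor to $\LS(X)$. An example is the theory of perverse Nori motives, \cite{IM} and \cite{Ter}, over a smooth geometrically connected quasi-projective variety defined over a subfield of $\C$. There, the induction above shows that a local system embeds into the realisation of a motivic local system as soon as its irreducible subquotients are direct summands of such realisations. This may be compared with the main theorem of \cite{Jac} and with \cite{JT}.
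\end{rmk}

\begin{thebibliography}{Hub93}

\bibitem[Ayo]{Ayo} J.~Ayoub, \textit{Anabelian presentation of the motivic Galois group in characteristic zero}, preprint.

\bibitem[Bei86]{Bei86} A.~Beilinson, \textit{Notes on absolute Hodge cohomology}, in: Applications of algebraic $K$-theory to algebraic geometry and number theory, Contemp. Math. \textbf{55} (1986), 35--68.

\bibitem[DE]{DE} M.~D'Addezio and H.~Esnault, \textit{On the universal extensions in Tannakian categories}, arXiv:2009.14170.

\bibitem[Del71]{Del71} P.~Deligne, \textit{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del87]{Del87} P.~Deligne, \textit{Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. \textbf{67} (1987), 1--19.

\bibitem[Hai98]{Hai98} R.~Hain, \textit{The Hodge de Rham theory of relative Malcev completion}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998), 47--92.

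\bibitem[HZ87]{HZ87} R.~Hain and S.~Zucker, \textit{Unipotent variations of mixed Hodge structure}, Invent. Math. \textbf{88} (1987), 83--124.

\bibitem[Hub93]{Hub93} A.~Huber, \textit{Calculation of derived functors via Ind-categories}, J. Pure Appl. Algebra \textbf{90} (1993), 39--48.

\bibitem[IM]{IM} F.~Ivorra and S.~Morel, \textit{The four operations on perverse motives}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem[Jac]{Jac} E.~Jacobsen, \textit{Malcev completions, Hodge theory, and motives}, arXiv:2205.13073.

\bibitem[JT]{JT} E.~Jacobsen and L.~Terenzi, \textit{A comparison of categories of Nori motivic sheaves}, arXiv:2509.21476.

\bibitem[Kas86]{Kas86} M.~Kashiwara, \textit{A study of variation of mixed Hodge structure}, Publ. RIMS \textbf{22} (1986), 991--1024.

\bibitem[Sai90]{Sai90} M.~Saito, \textit{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem[Sai]{Sai} M.~Saito, \textit{On the formalism of mixed sheaves}, arXiv:math/0611597.

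\bibitem[Ter]{Ter} L.~Terenzi, \textit{Tensor structure on perverse Nori motives}, preprint (2024).

\end{thebibliography}

\end{document}
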